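\documentclass[a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,geometry,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\dd}{\mathsf{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[Th]{Definition}
\newtheorem{Claim}[Th]{Claim}
\theoremstyle{remark}
\newtheorem{Rq}[Th]{Remark}
\numberwithin{equation}{section}

\title[Exponential decay of multi-solitons]{Exponential decay of multi-solitons of the generalized Korteweg-de Vries and nonlinear Schr\"odinger equations}
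\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that multi-solitons of the generalized Korteweg-de Vries equations decay exponentially on the whole line, with all their derivatives and uniformly for large times, as conjectured by C\^ote and Friederich. The rate is explicit. For the non integrable powers $p=4$ and $p=5$, we show that it is optimal for almost all speeds, by finding the leading term of the tail.

We also prove the conjectured exponential decay for multi-solitons of the nonlinear Schr\"odinger equations with an odd energy-subcritical power.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{(gKdV) multi-solitons}

Let $p\ge2$ be an integer. The generalized Korteweg-de Vries equation
\begin{equation}\tag{gKdV}\label{gKdV}
\partial_tu+\partial_x(\partial_x^2u+u^p)=0,\qquad (t,x)\in\RR\times\RR,
\end{equation}
has the solitons $Q_c(x-ct-x_0)$, $c>0$, where
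\[
Q_c(y)=c^{\frac1{p-1}}Q(\sqrt c\,y),\qquad Q(y)=\Big(\frac{p+1}{2\cosh^2(\frac{p-1}2y)}\Big)^{\frac1{p-1}}.
\]
Given $0<c_1<\dots<c_N$ and $x_1,\dots,x_N\in\RR$, we write
\[
y_j=x-c_jt-x_j,\qquad R_j=Q_{c_j}(y_j),\qquad R=\sum_{j=1}^NR_j .
\]

\begin{definition}
A \emph{multi-soliton} is an $H^1$ solution $u$ of \eqref{gKdV}, in the sense of \cite{KPV}, defined for large $t$ and such that $\|u(t)-R(t)\|_{H^1}\to0$ as $t\to+\infty$.
\end{definition}

Their classification depends on the linearized operator
\[
\mathcal L_cB=B'''-cB'+(pQ_c^{p-1}B)'.
\]
By Pego and Weinstein \cite{PW92,PW94}, the spectrum of $\mathcal L_c$ in $L^2$ is $i\RR$ if $p\le5$. If $p>5$, it consists of $i\RR$ and two simple real eigenvalues $\pm c^{3/2}e_0$, with $e_0>0$. In that case we set $e_j=c_j^{3/2}e_0$, we choose a real eigenfunction $Y_j$ with $\mathcal L_{c_j}Y_j=e_jY_j$, and we let $w_j=e^{-e_jt}Y_j(y_j)$.

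\begin{Th}[Martel \cite{Martel}; C\^ote, Martel and Merle \cite{CMM}; Combet \cite{Combet1,Combet2}]\label{th:known}
Multi-solitons exist, and $u-R$ tends to $0$ exponentially in every $H^s$ for each of them. If $p\le5$, the multi-soliton is unique. If $p>5$ and $u\ne\tilde u$ are multi-solitons, there exist $j$ and $A\neq0$ such that
\begin{equation}\label{combet}
\|u(t)-\tilde u(t)-Aw_j(t)\|_{H^1}=o(e^{-e_jt})\qquad\text{as }t\to+\infty.
\end{equation}
\end{Th}

For \eqref{combet}, see \cite[Theorem 1.3 and the beginning of Section 3]{Combet2}, and \cite{Combet1} if $N=1$.

For $p=2,3$, explicit formulas show that multi-solitons are exponentially localized. For general $p$, C\^ote and Friederich \cite{CF} proved that, for each $\beta>c_N$ and some $\kappa>0$ depending on $\beta$,
\begin{equation}\label{conj}
|\partial_x^su(t,x)|\le C_s\sum_{j=1}^Ne^{-\kappa|x-c_jt|}
\end{equation}
in the region $x\le\beta t$. For $x>\beta t$ they obtained decay faster than any power of $x-\beta t$, and they conjectured that \eqref{conj} holds for all $x$.

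We prove this conjecture with an explicit rate. Let
\begin{equation}\label{kappa}
\kappa_0=\min\Big\{\sqrt{c_1},\ \frac{\sqrt{c_2}}2,\ \min_{1\le j<N}\frac{\sqrt{4c_{j+1}-3c_j}-\sqrt{c_j}}2\Big\},
\end{equation}
where only the first term is kept if $N=1$. We set $\kappa_*=\kappa_0$ if $p\le5$. If $p>5$, we set $\kappa_*=\min\{\kappa_0,\mu_p\sqrt{c_1}\}$, where $\mu_p$ is the smallest positive real part of a root of $\lambda^3-\lambda+e_0$.

\begin{Th}\label{th:gkdv}
Let $p\ge2$, let $u$ be any multi-soliton of \eqref{gKdV}, and let $0<\kappa<\kappa_*$. There exist $T_1,\eta>0$ and constants $C_s$ such that, for all $s\in\NN$ and $t\ge T_1$:
\begin{enumerate}
\item \emph{(To the right of the first soliton)} for $x\ge c_1t$,
\[
|\partial_x^s(u-R)(t,x)|\le C_se^{-\eta t}e^{-\kappa(x-c_1t)};
\]
\item \emph{(To its left)} for $x\le c_1t$,
\[
|\partial_x^s(u-R)(t,x)|\le C_se^{-\eta t}e^{-(\sqrt{c_1}+\eta)(c_1t-x)}.
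\]
\end{enumerate}
In particular, \eqref{conj} holds for all $t\ge T_1$ and $x\in\RR$.
\end{Th}

By the second estimate, $u(t,x)\sim R_1(t,x)$ as $x\to-\infty$. Hence $\kappa_*$ is optimal whenever $\kappa_*=\sqrt{c_1}$. The next result shows that the other terms of \eqref{kappa} are needed as well.

\begin{Th}\label{th:sharp}
Let $p\in\{4,5\}$. For almost every $(c_1,\dots,c_N)$ such that $\kappa_*<\sqrt{c_1}$, and for all $x_1,\dots,x_N$, the following holds. There exist $\lambda_*\in\CC$ with $\re\lambda_*=\kappa_*$, a constant $q\ne0$ (real if $\lambda_*$ is real) and $a>\kappa_*$ such that, for every large $t$,
\[
u(t,x)=\re\big(q\,e^{\lambda_*^3t-\lambda_*x}\big)+O(e^{-ax})\qquad\text{as }x\to+\infty.
\]
Thus \eqref{conj} fails for every $\kappa>\kappa_*$, even at one fixed time. If $N=2$, at most countably many ratios $c_2/c_1$ are excluded.
\end{Th}

\begin{Rq}
For $N=2$ and $p\le5$, let $\rho=c_2/c_1$ and $\rho_0=(14+2\sqrt{13})/9\approx2.36$. Then $\kappa_*/\sqrt{c_1}$ equals $\frac12(\sqrt{4\rho-3}-1)$ for $\rho\le\rho_0$, $\frac12\sqrt\rho$ for $\rho_0\le\rho\le4$, and $1$ for $\rho\ge4$. In the middle range the tail oscillates.
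\end{Rq}

\begin{Rq}\label{rq:inelastic}
Under the assumptions of Theorem \ref{th:sharp}, $u$ cannot be a global solution which is also a multi-soliton at $-\infty$ with the same speeds. Otherwise, Theorem \ref{th:gkdv} applied to $u(-t,-x)$ would give $e^{\kappa x}u(t)\in L^2$ for all $\kappa\in(0,\sqrt{c_1})$ and very negative $t$. This property propagates forward in time \cite{Kato}, which contradicts Theorem \ref{th:sharp}.

For $p=4$ and $N=2$, the speeds at $\pm\infty$ would have to agree \cite[Section 2.3]{MM15}. The collision is therefore inelastic for all but countably many $c_2/c_1\in(1,4)$. Martel and Merle \cite{MM15} proved inelasticity for every ratio in $(1,\frac43)$.
\end{Rq}

\subsection{(NLS) multi-solitons}

Our second model is
\begin{equation}\tag{NLS}\label{NLS}
i\partial_tu+\Delta u+|u|^{p-1}u=0,\qquad(t,x)\in\RR\times\RR^d,
\end{equation}
where $p$ is an odd integer with $1<p<1+\frac4{(d-2)_+}$. Let $Q_\omega$ be the positive radial $H^1$ solution of $\Delta Q_\omega+Q_\omega^p=\omega Q_\omega$. Given $\omega_j>0$, $\vartheta_j\in\RR$, $x_j\in\RR^d$ and distinct $v_j\in\RR^d$, we now write
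\[
R_j=Q_{\omega_j}(x-v_jt-x_j)e^{i\Theta_j},\qquad \Theta_j=\tfrac12v_j\cdot x+\big(\omega_j-\tfrac14|v_j|^2\big)t+\vartheta_j,\qquad R=\sum_{j=1}^NR_j.
\]

\begin{Th}[\cite{Merle,MM06,CMM,CF0,CF}]\label{th:knownNLS}
There exist a solution $u$ of \eqref{NLS} and $\theta_0>0$ such that, for large $t$,
\begin{equation}\label{HsNLS}
\forall s\ge0,\qquad\|u(t)-R(t)\|_{H^s}\le C_se^{-\theta_0t}.
\end{equation}
If $\beta>\max_j|v_j|$, such a solution satisfies $|\partial^\alpha u|\le C_{\alpha,n}(|x|-\beta t)^{-n}$ for large $t$, $|x|>\beta t$ and all $\alpha,n$.
\end{Th}

Exponential decay was also conjectured in \cite{CF} for these solutions.

\begin{Th}\label{th:nls}
Let $u$ be a solution of \eqref{NLS} satisfying \eqref{HsNLS}. There exist $T_1,\kappa>0$ such that, for all $\alpha\in\NN^d$, $t\ge T_1$ and $x\in\RR^d$,
\[
|\partial^\alpha(u-R)(t,x)|\le C_\alpha e^{-\kappa(t+|x|)}.
\]
In particular, $|\partial^\alpha u(t,x)|\le C_\alpha\sum_je^{-\kappa'|x-v_jt|}$ on $\RR^d$, for some $\kappa'>0$ independent of $\alpha$.
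\end{Th}

\subsection{Comments and strategy of the proof}

A multi-soliton is determined from $t=+\infty$. Backward in time, high frequencies leave the solitons arbitrarily fast, so an energy estimate with a weight growing in that direction does not close by itself. In \cite{CF}, one derivative is spent for each power of $x$, and the resulting constants cannot be summed. We use instead the regularity of the solution \emph{in time}, along the soliton trajectories.

For \eqref{gKdV}, we write $u-R$ as an absolutely convergent superposition of exponentials. Near the $j$-th soliton, each term behaves like $e^{-\gamma t}$ and emits waves $e^{-\gamma t-\lambda y_j}$, where $\lambda^3-c_j\lambda+\gamma=0$. The set of $\gamma$ for which both waves emitted to the right decay at rate at least $a$ is stable under addition, and under transmission from one soliton to another. This yields a Banach algebra in which the equation can be solved. The rate $\kappa_0$ is then fixed by the first interactions.

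The closest earlier work on this point is that of Martel and Merle \cite{MM15}. For $p=4$ and close speeds, they introduced the profile called $B_j$ in case (a) of Section \ref{sec:tail}, found the last rate in \eqref{kappa}, and proved a lower bound on $|u|$ along a line $x=vt-K$. Finite exponential expansions around one unstable soliton appear in \cite{DM,Combet1}. Our identification of the solution for $p>5$ follows the successive corrections of \cite{Combet2}.

For \eqref{NLS}, we commute the equation with a modified pseudo-conformal vector field, which is tangent to all the lines $x=v_jt$. We prove Gevrey estimates of order $2$ for this field, and convert them into spatial decay by a triangular induction modelled on that of \cite{CF}. The pseudo-conformal symmetry was used to construct multi-solitons in \cite{Merle}, and vector fields are a classical way to Gevrey regularity, see \cite{BHK}.

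We do not determine the best rate for \eqref{NLS}. For \eqref{gKdV} with $\kappa_*<\sqrt{c_1}$, we leave open the optimality of $\kappa_*$ when $p>5$, and for the null set of speeds excluded in Theorem \ref{th:sharp}. For $p=2,3$, the explicit formulas give the rate $\sqrt{c_1}$.

Sections \ref{sec:gkdv}, \ref{sec:tail} and \ref{sec:nls} contain the proofs of Theorems \ref{th:gkdv}, \ref{th:sharp} and \ref{th:nls}. The appendix shows that the scattering coefficients of Section \ref{sec:tail} are almost never zero.

\section{Exponential decay of the (gKdV) multi-solitons}\label{sec:gkdv}

We set $V_j=pR_j^{p-1}$, $V=\sum_jV_j$ and $\ell_j=(p-1)\sqrt{c_j}$. We also regard $V_j$ as a function of $y_j$.

\subsection{Admissible exponents}

Let $P_{c,\gamma}(\lambda)=\lambda^3-c\lambda+\gamma$. The function $e^{-\gamma t-\lambda(x-ct)}$ solves $\partial_tw+\partial_x^3w=0$ if and only if $P_{c,\gamma}(\lambda)=0$. If $\lambda$ is a root, the other two are
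\begin{equation}\label{roots}
-\tfrac12\lambda\pm\sqrt{c-\tfrac34\lambda^2},\qquad \re\sqrt{\,\cdot\,}\ge0.
\end{equation}
For $a>0$, let $\Omega_c(a)$ be the closed set of $\gamma\in\CC$ such that two roots, counted with multiplicity, have real part at least $a$. We call these the \emph{right roots}. The third, the \emph{left root}, has real part at most $-2a$. We also define
\[
\Gamma_c(a)=\{\gamma\in\CC:\ \gamma+\Omega_c(a)\subset\Omega_c(a)\}.
\]

\begin{Lem}\label{lem:exp}
\begin{enumerate}
\item[(i)] Let $\gamma\in\Omega_c(a)$. Then $\re\gamma\ge\max\{2a^3,a(c-a^2)\}$, and the real part $-r$ of the left root satisfies $r(r^2-c)\ge2a^3$. The point $\gamma$ is interior to $\Omega_c(a)$ if and only if both right roots have real part greater than $a$.
\item[(ii)] $\Gamma_c(a)$ is an additive semigroup in $\{\re\gamma\ge0\}$. It contains $0$, the set $\Omega_c(a)-2a^3$, and a neighborhood of $(0,+\infty)$.
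\item[(iii)] Let $\gamma\in\Omega_c(a)$. If $\lambda$ is a right root and $c'>c$, or if $\lambda$ is the left root and $0<c'<c$, then $\gamma+(c'-c)\lambda\in\Omega_{c'}(a)$. This point is interior if $\re\lambda>a$ in the first case, and if the right roots have distinct real parts in the second.
\item[(iv)] For $m\neq j$, let $\rho_{j,m}$ be the largest $a$ such that $\sqrt{c_m}|c_j-c_m|\in\Omega_{c_j}(a)$. If $m<j$, then
\[
\rho_{j,m}=\min\big\{\sqrt{c_m},\tfrac12(\sqrt{4c_j-3c_m}-\sqrt{c_m})\big\}.
\]
If $m>j$, then $\rho_{j,m}=\frac12\sqrt{c_m}$ when $4c_j\le3c_m$, and $\rho_{j,m}>\rho_{m,j}$ otherwise. In particular $\rho_{j,m}\ge\kappa_0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $b=c-3a^2$. The number $\lambda=a+i\xi$ is a root exactly when
\[
\gamma=2a^3+a(3\xi^2+b)+i\xi(\xi^2+b).
\]
For $\tau>0$, we have $\re\sqrt w\ge\tau$ if and only if $\re w\ge\tau^2-(\im w)^2/(4\tau^2)$. Apply this to \eqref{roots} with $\tau=3a/2$. We find that a second root has real part at least $a$ if and only if $\xi^2+b\ge0$.

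Define $h$ on $[0,+\infty)$ by
\[
h\big(\xi(\xi^2+b)\big)=a(3\xi^2+b)\qquad(\xi\ge0,\ \xi^2+b\ge0).
\]
The points of $\Omega_c(a)$ having a root of real part $a$ thus form the graph $\re\gamma=2a^3+h(|\im\gamma|)$. All other points of $\Omega_c(a)$ are interior. Large positive numbers belong to $\Omega_c(a)$ and large negative numbers do not. By connectedness,
\[
\Omega_c(a)=\{\gamma:\ \re\gamma\ge2a^3+h(|\im\gamma|)\}.
\]
The function $h$ is increasing and uniformly continuous, and $h(0)\ge\max\{0,ab\}$. Moreover $h(\tau)/\tau$ is nonincreasing, because the derivative of $(3\xi^2+b)/(\xi^3+b\xi)$ has the sign of $-3\xi^4-b^2$. Hence $h$ is subadditive. A root $-r+i\xi$ gives $\re\gamma=r(r^2-c-3\xi^2)$. Items (i) and (ii) follow.

In (iii), $\lambda$ is also a root of $P_{c',\gamma+(c'-c)\lambda}$. The function $c\mapsto\re\sqrt{c-\frac34\lambda^2}$ is nondecreasing, and strictly increasing where it is positive. The result then follows from \eqref{roots}.

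In (iv), one root is $\sqrt{c_m}$ if $m<j$, and $-\sqrt{c_m}$ if $m>j$. Formula \eqref{roots} gives the stated values. If $m>j$ and $4c_j>3c_m$, the right roots $\lambda$ are real, and
\[
c_m\lambda-\lambda^3>c_j\lambda-\lambda^3=\sqrt{c_m}(c_m-c_j)>\sqrt{c_j}(c_m-c_j).
\]
So they lie strictly between the positive roots of $P_{c_m,\sqrt{c_j}(c_m-c_j)}$.
\end{proof}

\subsection{Superpositions of exponentials}

Fix $a\in(0,\sqrt{c_1})$ and $\sigma\ge0$, and set
\[
\Omega_j=\Omega_{c_j}(a)\cap\{\re\gamma\ge\sigma\},\qquad\Gamma_j=\Gamma_{c_j}(a).
\]
Then $\Omega_j+\Gamma_j\subset\Omega_j$. Lemma \ref{lem:exp}(iii) also holds for the sets $\Omega_j$, since $\re((c'-c)\lambda)>0$ there.

The \emph{exceptional values} for $j$ are $2(c_j/3)^{3/2}$, at which the right roots coincide, and $e_j$ if $p>5$. We assume that they do not lie on $\partial\Omega_j$. This excludes finitely many values of $a$ and of $\sigma$.

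Fix $a_0\in(\sqrt{c_1},\frac32\sqrt{c_1})$ with $a_0(a_0^2-c_1)\le2a^3$. All left roots then have real part at most $-a_0$. Finally, let
\[
\theta=\min\big\{a^3,\ \sqrt{c_1}\min_j(c_{j+1}-c_j)\big\},\qquad0<\delta\le\min\{a/2,\theta/(2c_N)\}.
\]

Let $L\ge1$, and let $T$ be large depending on $L$. The \emph{strips} $S_j=\{t\ge T,\ |y_j|<L\}$ cut the half-plane $\{t\ge T\}$ into \emph{wedges} $W_0,\dots,W_N$, numbered from left to right. The lines $y_j=\pm L$ are the \emph{edges}. We say that $e^{\alpha t-\nu x}$ has \emph{rate} $\nu$, and \emph{exponent} $c_j\nu-\alpha$ along $c_j$. A function $e^{-\gamma t}A(y_j)$ has exponent $\gamma$ along $c_j$.

\begin{definition}
An \emph{atom} is a function of modulus at most $1$, of one of the following forms:
\begin{itemize}
\item $e^{-\gamma t}A(y_j)\mathbf 1_{S_j}$, with $\gamma\in\Omega_j$ and $A\in L^\infty$;
\item $Ce^{\alpha t-\nu x}\mathbf 1_{W}$, where $W$ is a wedge, and the exponent along $c_j$ lies in $\Omega_j$ for each strip $S_j$ adjacent to $W$. We also require $\re\nu\ge a$ if $W=W_N$, and $\re\nu\le-a_0$ if $W=W_0$.
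\end{itemize}
A \emph{source atom} is either a strip atom, or a function $e^{-\delta\dd}f$, where $f$ is a wedge atom and $\dd$ is the horizontal distance to one edge of its wedge.

We denote by $\X$ (resp.\ $\Y$) the Banach space whose unit ball is the closed convex hull, in $L^2(\{t\ge T\})$, of the atoms (resp.\ source atoms). The space $\M$ is defined like $\X$, with $\theta+\Gamma_j$ in place of $\Omega_j$, and $\delta$ in place of $a$ and $a_0$.
\end{definition}

We have $\Y\subset\X\subset\M$. The unit balls are weakly compact in $L^2$ and invariant under complex conjugation.

The logarithm of the modulus of a wedge atom is affine. Along an edge of speed $c_j$, it decreases at least as fast as $-a(x-a^2t)$, by Lemma \ref{lem:exp}(i). Therefore every $f\in\X$ satisfies
\begin{equation}\label{pointwise}
|f(t,x)|\le Ce^{-a(c_1-a^2)t}\times\begin{cases}e^{-a(x-c_1t)}&\text{if }x\ge c_1t,\\ e^{-a_0(c_1t-x)}&\text{if }x\le c_1t.\end{cases}
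\end{equation}
In the same way, $\|f(t)\|_{L^2}\le Ct^{1/2}e^{-\sigma t}$ for $f\in\X$, and $\|f(t)\|_{L^2}\le Ct^{1/2}e^{-\theta t}$ for $f\in\M$.

Let $V_j^L=V_j\mathbf 1_{S_j}$ and $V^L=\sum_jV_j^L$.

\begin{Lem}\label{lem:prod}
The following holds, with $C$ independent of $L$ and $T$.
\begin{enumerate}
\item[(i)] $\|fg\|_\M\le\|f\|_\M\|g\|_\M$ and $\|fw\|_\Y\le Ce^{\theta T/2}\|f\|_\M\|w\|_\X$.
\item[(ii)] Multiplication by $R_j$ maps $\M$ to $\M$ and $\X$ to $\Y$, with norm at most $C$. We have $R_jR_m\in\M$ for $j\ne m$, and
\[
\|(V-V^L)w\|_\Y\le Ce^{-\sqrt{c_1}L}\|w\|_\X.
\]
\item[(iii)] Restriction to $t\ge T'\ge T$ multiplies the three norms by at most $e^{-\theta(T'-T)}$.
\end{enumerate}
\end{Lem}

\begin{proof}
It suffices to consider atoms. Exponents and rates add under multiplication, which gives the first bound in (i). In a wedge, write $fw=e^{-\delta\dd}(e^{\delta\dd}fw)$. The factor $e^{\delta\dd}$ lowers one exponent by at most $\delta c_N\le\theta/2$, or an outer rate by $\delta$. So $e^{\delta\dd}fw$ is a multiple of an atom. Its supremum is attained at $t=T$, where the inner wedges have width at most $c_NT+C$. This proves (i).

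For $|y_j|\ge1$, we have
\[
R_j=\sum_{n\ge0}q_{j,n}e^{-(\sqrt{c_j}+n\ell_j)|y_j|},\qquad|q_{j,n}|\le C(1+n),
\]
and $V_j$ has a similar expansion. In a wedge, $|y_j|=\dd+s(t-T)+L'$ with $s\ge0$ and $L'\ge L$, where $\dd$ is the distance to the edge facing $S_j$. In another strip $S_m$, $|y_j|$ is the sum of $|c_j-c_m|(t-T)$ and a function of $y_m$ which is at least $L$. Since $[0,+\infty)\subset\Gamma_m$, we get (ii) by summing the series. Note that all exponents of $R_jR_m$ are real and at least $\theta$.

Item (iii) holds because all exponents have real part at least $\theta$.
\end{proof}

\begin{Claim}\label{claim:explicit}
Let $f$ be a normally convergent sum or integral of exponentials in each wedge, and of functions $e^{-\gamma t}A(y_j)$ in each strip. Assume that its exponents along $c_j$, in $S_j$ and the adjacent wedges, lie in $K_j+[0,+\infty)$, where $K_j$ is a compact subset of the interior of $\Omega_j$. Assume also that the conditions on the rates in $W_0$ and $W_N$ hold with a uniform margin. Then $f\in\Y$ if $\delta$ is small enough, independently of $L$ and $T$.
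\end{Claim}

Indeed, each wedge term multiplied by $e^{\delta\dd}$ is then a multiple of an atom.

\subsection{The key ingredient: solving the linearized equation}

We write $\|w\|_{\X^1}=\|w\|_\X+\|\partial_xw\|_\X$.

\begin{Prop}\label{prop:linear}
Let $L$, and then $T$, be large enough. For every $F\in\Y$, the equation
\begin{equation}\label{linear}
\partial_tw+\partial_x(\partial_x^2w+Vw)=\partial_xF
\end{equation}
has a distributional solution in $\{t>T\}$ such that $\|w\|_{\X^1}\le C\|F\|_\Y$, with $C$ independent of $L$ and $T$.
\end{Prop}

\begin{proof}
We repeatedly use the following remark. By weak compactness, the set of $F$ for which a linear equation has a solution with given bounds is convex and closed in $L^2$. So it is enough to treat source atoms, and we may replace an atom by a family of which it is an average. No constant below depends on $L$ or $T$.

Call $\gamma\in\Omega_j$ \emph{regular} if its distance to the exceptional values is at least a small constant $r_0$. An exponent which is not regular is close to an interior point of $\Omega_j$. Multiplying a strip atom by $e^{-\zeta(t-T)}$ and averaging over $|\zeta|=2r_0$, we may thus assume that its exponent is regular. For regular $\gamma$, the roots of $P=P_{c_j,\gamma}$ satisfy
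\[
|P'(\lambda)|\simeq\langle\lambda\rangle^2\simeq\langle\gamma\rangle^{2/3},\qquad|\re\lambda|\ge a.
\]

\emph{Step 1. The case $V=0$, for a strip atom.} Let $\E_\lambda(y)=e^{-\lambda y}\mathbf 1_{y>0}$ for a right root, and $\E_\lambda(y)=-e^{-\lambda y}\mathbf 1_{y<0}$ for the left root. Then $\E_\lambda'+\lambda\E_\lambda=\delta_0$. By Lemma \ref{lem:exp}(iii), each function $e^{-\gamma(t-T)}\E_\lambda(y_j\pm L)$ is a sum of at most $2N+1$ atoms. The kernel
\begin{equation}\label{green}
G_\gamma=-\sum_\lambda\frac\lambda{P'(\lambda)}\E_\lambda
\end{equation}
satisfies
\[
(\partial_y^3-c_j\partial_y-\gamma)G_\gamma=\delta_0',\qquad G_\gamma'=\sum_\lambda\frac{\lambda^2}{P'(\lambda)}\E_\lambda .
\]
Let $F=e^{-\gamma(t-T)}A(y_j)$, with $|A|\le\mathbf 1_{[-L,L]}$. We take $w=e^{-\gamma(t-T)}(G_\gamma*A)(y_j)$. The function $\E_\lambda*A$ is bounded by $1/a$, and outside $[-L,L]$ it is a multiple of $\E_\lambda(\cdot\mp L)$. Hence $\|w\|_{\X^1}\le C$.

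\emph{Step 2. The case $V=0$, for a wedge source atom $F=e^{-\delta\dd}f$.} Call \emph{near} the edge from which $\dd$ is measured, and \emph{far} the other edge, if there is one. By Lemma \ref{lem:exp}(ii), there is $\delta'>0$ such that, for $|\zeta_1|,|\zeta_2|\le\delta'$, the function $e^{-\zeta_1(t-T)-\zeta_2\dd}F$ is an atom as soon as its near exponent is admissible. The parameter $\zeta_2$ does not affect that exponent.

We take $r_0\ll\delta'$. If necessary, we first average over $|\zeta_1|=2r_0$ to make the near exponent regular. We then average over a circle $|\zeta_2|=\rho\in[\delta'/2,\delta']$. We choose $\rho$ so that the new rate stays at distance at least $\delta'/40$ from at most five points: the three roots of the near polynomial $P$, and the rates which make the far exponent exceptional. We are reduced to an atom $F$ with regular exponents, whose rate $\nu$ satisfies $|\nu-\lambda|\gtrsim1$ for the roots of $P$.

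The partial fraction expansions of $1/P(\nu)$ and $\nu^2/P(\nu)$ give $|P(\nu)|\gtrsim\langle\nu\rangle^2$. The far polynomial takes the same value at $\nu$ as $P$. So $|\nu-\lambda|\gtrsim1$ for its roots too, by the mean value inequality.

For an edge $\{x=x_e(t)\}$ of the wedge, let $P_e$ be its polynomial and $F_e(t)$ the trace of $F$ on it. Since $(\partial_y+\lambda)\big((e^{-\nu y}\mathbf 1_{y>0}-\E_\lambda)/(\lambda-\nu)\big)=e^{-\nu y}\mathbf 1_{y>0}$, a solution is
\[
w=\frac\nu{P(\nu)}F+\sum_e\pm F_e(t)\sum_{P_e(\lambda)=0}\frac{\lambda}{(\lambda-\nu)P_e'(\lambda)}\,\E_\lambda(x-x_e(t)),
\]
with the sign $+$ for a left edge and $-$ for a right edge. This function is continuous across the edges. So $\partial_xw$ is obtained by inserting the factors $-\nu$ and $-\lambda$. All coefficients are bounded, and $\|w\|_{\X^1}\le C$.

\emph{Step 3. One truncated potential.} Let $\gamma\in\Omega_j$ be regular. The operator $A\mapsto V_j(G_\gamma*A)$ is compact on $L^\infty(\RR)$ and depends continuously on $\gamma$. Its norm is $O(\langle\gamma\rangle^{-1/3})$.

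If $A+V_j(G_\gamma*A)=0$, then $B=G_\gamma*A$ lies in $L^2$ and solves $\mathcal L_{c_j}B=\gamma B$. Since $\gamma$ is not an eigenvalue, $B=0$ and $A=0$. Hence $1+V_jG_\gamma*$ is invertible, uniformly in regular $\gamma$. For large $L$, so is $1+V_j^LG_\gamma*$.

Given a strip atom $F=e^{-\gamma(t-T)}A(y_j)$, let $\tilde A+V_j^L(G_\gamma*\tilde A)=A$. Then $\tilde A$ is bounded and supported in $[-L,L]$. By Step 1, $w=e^{-\gamma(t-T)}(G_\gamma*\tilde A)(y_j)$ satisfies $\|w\|_{\X^1}\le C$, and it solves \eqref{linear} with $V_j^L$ in place of $V$. Outside $S_j$, $w$ decays in space at rate at least $a$. Thus
\[
\|(V^L-V_j^L)w\|_\Y\le Ce^{-aD},
\]
where $D$ is the least distance between two strips at $t=T$.

\emph{Step 4. Conclusion.} Let $\|F\|_\Y\le1$, and let $w'$ be given by Steps 1 and 2. The function $-V^Lw'$ lies in a fixed multiple of the closed convex hull of the strip atoms. Step 3 applied to it gives a function $w''$. Then $w=w'+w''$ satisfies $\|w\|_{\X^1}\le C$ and solves \eqref{linear} with source $F+F'$, where, by Lemma \ref{lem:prod}(ii),
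\[
\|F'\|_\Y\le C\big(e^{-\sqrt{c_1}L}+e^{-aD}\big)\le\tfrac12.
\]
We repeat the construction with $-F'$ and sum the resulting geometric series.
\end{proof}

\subsection{Correction of an approximate solution}

We now fix $L$ as in Proposition \ref{prop:linear}.

\begin{Prop}\label{prop:correct}
Let $z_0$ be real, and let $U=R+z_0$ satisfy $\partial_tU+\partial_x(\partial_x^2U+U^p)=\partial_xE$, with $E$ real. Assume that $z_0,\partial_xz_0\in\M$ and $E\in\Y$ for some value of $T$. Then, for a larger $T$, there is a real $r\in\X^1$ such that $U+r$ is a multi-soliton.
\end{Prop}

\begin{proof}
Let $\mathcal N(r)=(U+r)^p-U^p-Vr$. We must solve \eqref{linear} with $w=r$ and $F=-E-\mathcal N(r)$.

We have $\mathcal N(r)-\mathcal N(\tilde r)=f(r-\tilde r)$, where $f$ is a sum of monomials in $R_1,\dots,R_N,z_0,r,\tilde r$. Each monomial contains $z_0$, $r$, $\tilde r$, or two distinct solitons. If $\|r\|_\X$ and $\|\tilde r\|_\X$ are $O(e^{-\theta T})$, Lemma \ref{lem:prod} gives $\|f\|_\M=O(e^{-\theta T})$. Hence
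\[
\|\mathcal N(r)-\mathcal N(\tilde r)\|_\Y\le Ce^{-\theta T/2}\|r-\tilde r\|_\X,\qquad\|E\|_\Y\le Ce^{-\theta T}.
\]
Set $r_0=0$. Let $r_1$ be given by Proposition \ref{prop:linear} with source $-E$, and $r_{n+1}-r_n$ with source $\mathcal N(r_{n-1})-\mathcal N(r_n)$. We take real parts at each step. For large $T$, the sequence converges in $\X^1$ to a solution $r$.

The function $u=U+r$ is a distributional solution of \eqref{gKdV}. It is bounded in $H^1\cap W^{1,\infty}$, and $\|u(t)-R(t)\|_{H^1}\to0$. Let $\tilde u$ be the $H^1$ solution of \cite{KPV} with $\tilde u(t_0)=u(t_0)$, and $w=\tilde u-u$. Then
\[
\frac d{dt}\|w\|_{L^2}^2=-2\sum_{k=1}^{p-1}\binom pk\frac1{k+1}\int\partial_x(u^{p-k})\,w^{k+1}\,dx=O\big(\|w\|_{L^2}^2\big).
\]
So $\tilde u=u$, and $u$ is a multi-soliton.
\end{proof}

For $p>5$, and again in Section \ref{sec:tail}, we need the tails of the solutions of $\mathcal L_{c_j}B=\gamma B$.

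\begin{Claim}\label{claim:frob}
Let $p\ge4$ and $\re\gamma>0$. If the roots $\lambda$ of $P_{c_j,\gamma}$ are simple, then on each half-line $\pm y\ge1$ the solutions of $\mathcal L_{c_j}B=\gamma B$ are spanned by three functions
\[
e^{-\lambda y}\Big(1+\sum_{n\ge1}b_{\lambda,n}^\pm e^{-n\ell_j|y|}\Big),
\]
where the series converge normally. At a double root, one of them has coefficients affine in $y$.
\end{Claim}

\begin{proof}
In the variable $\zeta=e^{-\ell_j|y|}$, the equation has a regular singular point at $0$, and no other singular point in $|\zeta|<1$. Two roots cannot differ by a real number $D\ge2\sqrt{c_j}$. Indeed, the third would be $\pm i\sqrt{(D^2-4c_j)/3}$, which forces $\re\gamma=0$. So no two roots differ by a nonzero multiple of $\ell_j$, and the method of Frobenius applies.
\end{proof}

\subsection{Proof of Theorem \ref{th:gkdv}}

Choose $a\in(\kappa,\kappa_*)$ outside the excluded values, and $\sigma=0$. By Lemma \ref{lem:exp}(iv), the numbers $\sqrt{c_m}|c_j-c_m|$, $m\ne j$, are interior to $\Omega_j$. For small $\delta$, Claim \ref{claim:explicit} gives $R_jR_m\in\Y$ for $j\ne m$. Hence $E=R^p-\sum_jR_j^p\in\Y$. Proposition \ref{prop:correct} with $z_0=0$ provides a multi-soliton $u_0\in R+\X^1$. If $p\le5$, then $u=u_0$ by Theorem \ref{th:known}.

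Let $p>5$. Since $a<\mu_p\sqrt{c_j}$, the eigenvalue $e_j$ is interior to $\Omega_j$. We expand $Y_j$ by Claim \ref{claim:frob}. Only the right roots occur for $y\ge1$, and only the left root for $y\le-1$. A possible factor $y$ is written as $\frac1{2\pi i}\oint e^{\zeta y}\zeta^{-2}d\zeta$, on a small circle. By Lemma \ref{lem:exp}(iii), we get $w_j\in\X^1$. The exponent of $w_j$ along $c_j$ is $e_j$. Its exponents along the other speeds are interior, with real parts larger than $e_j$ by a fixed amount.

Choose $\sigma_j$ slightly larger than $e_j$, and denote by $\X_j,\Y_j$ the spaces built with $\sigma=\sigma_j$. For small $\delta$, we have $R_mw_j\in\Y_j$ for $m\ne j$, by Claim \ref{claim:explicit}. We also have $fw_j\in\Y_j$ for $f\in\X$, as in Lemma \ref{lem:prod}(i). The numbers $\sigma_j$ and $\delta$ do not depend on $L$, so one value of $L$ serves for all these spaces.

Suppose that $\tilde u\in R+\X^1$ is a multi-soliton different from $u$. Let $j$ and $A$ be as in \eqref{combet}. The error of $U=\tilde u+Aw_j$ is
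\[
E=U^p-\tilde u^p-AV_jw_j.
\]
Each monomial of $E$ contains $w_j$ and a further factor among $\tilde u-R$, $w_j$ and the $R_m$, $m\ne j$. So $E\in\Y_j$. Proposition \ref{prop:correct} yields a multi-soliton $\hat u=U+r\in R+\X^1$, with $r,\partial_xr\in\X_j$. Thus $\|u-\hat u\|_{H^1}=o(e^{-e_jt})$. Either $u=\hat u$, or the index in \eqref{combet} for the pair $(u,\hat u)$ is larger than $j$. Starting from $u_0$, we reach $u$ in at most $N$ steps.

In all cases $u-R\in\X$, so \eqref{pointwise} gives the theorem for $s=0$. By Theorem \ref{th:known}, all derivatives of $f=u-R$ are bounded. Interpolation on unit intervals gives, for every $\varepsilon>0$,
\[
|\partial_x^sf(t,x)|\le C_{s,\varepsilon}\sup_{|x'-x|\le1}|f(t,x')|^{1-\varepsilon}.
\]
Since $a>\kappa$ and $a_0>\sqrt{c_1}$, the theorem follows for all $s$. \qed

\section{The tail of the (gKdV) multi-solitons}\label{sec:tail}

The goal of this section is to prove Theorem \ref{th:sharp}. Let $p\in\{4,5\}$ and $\kappa_*<\sqrt{c_1}$. Discarding a null set of speeds (finitely many ratios if $N=2$), we assume that exactly one term attains the minimum in \eqref{kappa}. We define indices $j,k$ and numbers $\nu_j,\lambda_*$ according to two cases.
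\begin{enumerate}
\item[(a)] $\kappa_*=\frac12(\sqrt{4c_j-3c_{j-1}}-\sqrt{c_{j-1}})$ for some $j\ge2$. We set $k=j-1$, $\nu_j=\sqrt{c_k}$ and $\lambda_*=\kappa_*$.
\item[(b)] $\kappa_*=\frac12\sqrt{c_2}$, which forces $\frac43c_1<c_2<4c_1$. We set $j=1$, $k=2$, $\nu_1=-\sqrt{c_2}$ and $\lambda_*=\frac12(\sqrt{c_2}+i\sqrt{3c_2-4c_1})$.
\end{enumerate}
For $n\ge j$, let $\gamma_n=c_n\lambda_*-\lambda_*^3$. For $n>j$, let $\nu_n=\lambda_*$. Then $\gamma_j=\sqrt{c_k}|c_j-c_k|$, and $\nu_n,\lambda_*$ are roots of $P_{c_n,\gamma_n}$. The other right root has real part greater than $\kappa_*$, except when $n=1$ in case (b), where it is $\overline{\lambda_*}$.

\subsection{The approximate solution}

We have $\re\gamma_n>0$ and $|\re\nu_n|<2\sqrt{c_n}<\ell_n$. So there is a unique $B_n\in H^3$ such that $\Phi_n=e^{-\nu_ny}+B_n$ solves $\mathcal L_{c_n}\Phi_n=\gamma_n\Phi_n$.

By Claim \ref{claim:frob}, $B_n$ is a series of decaying exponentials on each half-line. With $l$ an integer, their rates are
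\begin{equation}\label{rates}
\begin{aligned}
&y\ge1:&&\lambda+l\ell_n\quad(\lambda\text{ a right root},\ l\ge0),&&\nu_n+l\ell_n\quad(l\ge1),\\
&y\le-1:&&\lambda-l\ell_n\quad(\lambda\text{ the left root},\ l\ge0),&&\nu_n-l\ell_n\quad(l\ge1).
\end{aligned}
\end{equation}
Let $b_n$ be the coefficient of $e^{-\lambda_*y}$ in $\Phi_n$ for $y\ge1$.

\begin{Lem}\label{lem:scatt}
For almost all speeds, $b_n\ne0$ for all $n\ge j$. If $N=2$, this holds for all but countably many ratios.
\end{Lem}

We prove this lemma in the appendix.

Let $I_j=q_je^{\nu_j^3t-\nu_jx}$, $q_j>0$, be the leading term of $R_k$ on the side of $S_j$. For $n\ge j$, we define inductively
\[
z_n=\re\big(q_ne^{-\nu_nx_n}e^{-\gamma_nt}B_n(y_n)\big),\qquad I_{n+1}=\re\big(q_{n+1}e^{\lambda_*^3t-\lambda_*x}\big).
\]
Here $I_{n+1}$ is the sum of the terms of $z_j+\dots+z_n$, to the right of $S_n$, whose rate has real part $\kappa_*$. Thus $q_{n+1}$ is a nonzero multiple of $b_nq_n$. In case (a), all these quantities are real. We set $z_n=I_n=0$ for $1\le n<j$, and $z_0=\sum_{n\ge j}z_n$.

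Since $\partial_tz_n+\partial_x^3z_n=-\partial_x(V_n(z_n+I_n))$, the error of $R+z_0$ is
\[
E=(R+z_0)^p-\sum_{n=1}^N\big(R_n^p+V_n(z_n+I_n)\big).
\]

\begin{Claim}\label{claim:error}
For $a>\kappa_*$ close to $\kappa_*$, $\sigma=0$ and small $\delta$, we have $z_0,\partial_xz_0\in\M$ and $E\in\Y$.
\end{Claim}

\begin{proof}
Fix $m$, and consider the exponents along $c_m$ in $S_m$ and the two adjacent wedges. Call an exponent \emph{good} if it is interior to $\Omega_{c_m}(\kappa_*)$. The terms of $R_m$ have exponent $0$. Those of $z_m$ and $I_m$ have exponent $\gamma_m$ or $\overline{\gamma_m}$, in $\Omega_{c_m}(\kappa_*)$. Let $n\ne m$. The rates of $V_nI_n$ are among those in \eqref{rates} with $l\ge1$, up to conjugation.
\begin{itemize}
\item The exponents of $R_n$ are good by Lemma \ref{lem:exp}(iv). The only exception is the term $I_j$ of $R_k$, when $m=j$.
\item Let $j\le n<m$. The rates $\lambda+l\ell_n$ give good exponents by Lemma \ref{lem:exp}(ii)--(iii), unless $l=0$ and $\re\lambda=\kappa_*$. These exceptions add up to $I_m$. The only remaining rates are $\nu_1+l\ell_1>\sqrt{c_1}$, in case (b). They give real exponents larger than $\sqrt{c_1}(c_m-c_1)$, which are good.
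\item Let $n>m$ and $n\ge j$. The rates issued from the left root give good exponents by Lemma \ref{lem:exp}(iii). If $m\ge j$, the rate $\nu_n-l\ell_n$ gives the good exponent $\gamma_m+l\ell_n(c_n-c_m)$. If $m<j$, we are in case (a), and it gives a real exponent larger than $\sqrt{c_n}(c_n-c_m)$, which is good.
\end{itemize}
Now write $\varphi=R-R_m+z_0$ and
\[
E=\big[(R_m+\varphi)^p-R_m^p-V_m\varphi\big]+V_m(\varphi-z_m-I_m)-\sum_{n\ne m}\big(R_n^p+V_n(z_n+I_n)\big).
\]
The bracket is at least quadratic in $\varphi$, so its exponents are good by Lemma \ref{lem:exp}(ii). The exponents of the other terms are good by the list above.

These exponents form a discrete set with finitely many imaginary parts. They therefore lie in $K+[0,+\infty)$, for a finite set $K$ of good exponents. By Lemma \ref{lem:exp}(i), $K$ is interior to $\Omega_{c_m}(a)$ for $a$ close to $\kappa_*$. The rates of $E$ have real part at least $\min\{2\kappa_*,\sqrt{c_1}\}$ in $W_N$, and at most $-2\sqrt{c_1}$ in $W_0$. Claim \ref{claim:explicit} gives $E\in\Y$.

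Finally, $\gamma_m+\kappa_*^3$ is good. So for $a$ close to $\kappa_*$, the exponents of $z_0$ lie in $\Omega_{c_m}(a)-\kappa_*^3\subset\theta+\Gamma_m$. This shows that $z_0,\partial_xz_0\in\M$.
\end{proof}

\subsection{Proof of Theorem \ref{th:sharp}}

Take $a\in(\kappa_*,\sqrt{c_1})$ as in Claim \ref{claim:error}, outside the excluded values. By Proposition \ref{prop:correct} and the uniqueness of the multi-soliton, $u=R+z_0+r$ with $r\in\X$. At a fixed large time, $R+r=O(e^{-ax})$ as $x\to+\infty$, by \eqref{pointwise}. If $a$ is close enough to $\kappa_*$, then \eqref{rates} gives $z_0=I_{N+1}+O(e^{-ax})$. The theorem follows with $q=q_{N+1}$, which is nonzero by Lemma \ref{lem:scatt}. \qed

\section{Exponential decay of the (NLS) multi-solitons}\label{sec:nls}

In this section we prove Theorem \ref{th:nls}. Let $\Sc=i\partial_t+\Delta$, $g(u)=|u|^{p-1}u$ and $z=u-R$. Then
\[
\Sc z=-G,\qquad G=g(R+z)-\sum_jg(R_j).
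\]
We write $y=x/t$ and $\xi_j=x-v_jt$, and we fix an integer $m>d/2+1$.

\subsection{A vector field adapted to the solitons}

Choose a real function $\omega\in\mathcal C_c^\infty(\RR^d)$ equal to $\omega_j$ near each $v_j$. Let
\[
\phi(y)=\tfrac14|y|^2+\omega(y),\qquad K=t^2\partial_t+tx\cdot\nabla-it^2\phi(y),\qquad z_k=K^kz.
\]
The term $\omega$ compensates the rotation of the phases of the solitons. The operator $K$ obeys the Leibniz rule on the products $f_1\overline{f_2}f_3\cdots f_p$. From its definition,
\begin{equation}\label{elliptic}
\Delta=\Sc-it^{-2}K+iy\cdot\nabla+\phi(y).
\end{equation}
In the variables $(1/t,y)$, we have $e^{-it\phi}Ke^{it\phi}=-\partial_{1/t}$, and a direct computation gives
\[
e^{-it\phi}\,t^2\Sc\,e^{it\phi}=-i\partial_{1/t}+\Delta_y+t\,(2i\nabla\omega\cdot\nabla_y+i\Delta\phi)-t^2(\omega+|\nabla\omega|^2).
\]
We apply $K^k$ to $t^2\Sc z=-t^2G$. Since $(t^2\partial_t)^lt=l!\,t^{l+1}$ and $(t^2\partial_t)^lt^2=(l+1)!\,t^{l+2}$, we obtain
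\begin{equation}\label{eqzk}
\Sc z_k=-K^kG-\sum_{l=1}^k\binom kl(l+1)!\,t^l\big(K^{k-l}G+\mathcal B_lz_{k-l}\big),
\end{equation}
where
\[
\mathcal B_l=\frac1{l+1}\Big(2i\nabla\omega(y)\cdot\big(\nabla-i\nabla\phi(y)\big)+\frac it\Delta\phi(y)\Big)-\omega(y)-|\nabla\omega(y)|^2.
\]
The coefficients of $\mathcal B_l$ are bounded with their derivatives, uniformly in $l$ and $t\ge1$. Its first order part is supported in $|x|\le Ct$.

\begin{Claim}\label{claim:sol}
There exist $\mu,C>0$ such that, for $l\in\NN$, $|\alpha|\le m$ and $t\ge1$,
\[
|\partial^\alpha K^lR_j|\le C^{l+1}\,l!\,(t+l)^le^{-2\mu|\xi_j|}.
\]
\end{Claim}

\begin{proof}
By Cappiello and Nicola \cite{CN}, $Q_{\omega_j}$ extends holomorphically to a domain $\{\zeta\in\CC^d:|\im\zeta|<\varepsilon_0(1+|\re\zeta|)\}$, where it is bounded by $Ce^{-c|\re\zeta|}$ for some $c>0$. Let $\phi_j(y)=\frac14|y-v_j|^2+\omega(y)-\omega_j$. Then $K^lR_j$ is the $l$-th derivative at $s=0$ of
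\[
e^{i\Theta_j}\,e^{-i(\lambda-1)t\phi_j(y)}\,Q_{\omega_j}(\lambda\xi_j-x_j),\qquad\lambda=\frac1{1-st}.
\]
The function $\phi_j$ vanishes to second order at $v_j$. So $|t\phi_j|\le C|\xi_j|^2/t$ and $|\nabla_x(t\phi_j)|\le C|\xi_j|/t$, and the higher derivatives are bounded.

For complex $|s|\le\varepsilon/(t+|\xi_j|)$, we have $|\lambda-1|\le2\varepsilon t/(t+|\xi_j|)$. For small $\varepsilon$ and $\mu$, the function above and its $x$-derivatives of order at most $m$ are then $O(e^{-3\mu|\xi_j|})$. We conclude by Cauchy's inequality in $s$ and the bound $(t+|\xi_j|)^l\le C^l(t+l)^le^{\mu|\xi_j|}$.
\end{proof}

Fix $\theta\in(0,\theta_0)$ with $2\theta\le\mu\min_{j\ne j'}|v_j-v_{j'}|$, and let $B=\max\{1,4p/\theta\}$. For $A\ge1$, we set
\[
\rho_k(t)=A^k(t+Bk)^{2k},\qquad\bar\rho_k(t)=e^{-\theta t}\rho_k(t),\qquad\rho_0=1.
\]
We have $\rho_k'/\rho_k\le\theta/(2p)$. Thus $\bar\rho_k$ is decreasing, $\int_t^\infty\bar\rho_k\le C\bar\rho_k(t)$, and
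\begin{gather}
\rho_k(0)\le\rho_k(t)\le e^{\theta t/2p}\rho_k(0),\qquad\sum_{l=0}^k\binom kl\rho_l(0)\rho_{k-l}(0)\le3\rho_k(0),\label{w1}\\
A^l(t+Bk)^{2l}\rho_{k-l}\le\rho_k,\qquad\rho_k\le e^2A(t+Bk)^2\rho_{k-1}.\label{w2}
\end{gather}
The convolution bound follows from $\binom kll^l(k-l)^{k-l}\le k^k$ and $\sum_l\binom kl^{-1}\le3$.

Interpolating the two estimates of Theorem \ref{th:knownNLS}, we get $\|\langle x\rangle^nz\|_{H^s}\le C_{n,s}e^{-\theta't}$ for all $n,s$ and $\theta'<\theta_0$. We can use the equation to eliminate time derivatives. Hence
\begin{equation}\label{apriori}
\|\langle x\rangle^nz_k(t)\|_{H^s}\le C_{n,s,k}\,e^{-\theta t}.
\end{equation}
We only use \eqref{apriori} to know that the suprema below are finite.

From now on, $C$ is independent of $t,k,n$ and of the large parameters $A,T,D$. We write $\varepsilon$ for any quantity which tends to $0$, uniformly in $t,k,n$, when these parameters tend to infinity.

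\subsection{Gevrey estimates}

\begin{Prop}\label{prop:gevrey}
There is $C_0$ such that, for $A$ and $T$ large enough, for all $k\in\NN$ and $t\ge T$,
\[
\|z_k(t)\|_{H^m}\le\bar\rho_k(t),\qquad\|\Sc z_k(t)\|_{H^m}\le C_0\bar\rho_k(t).
\]
\end{Prop}

\begin{proof}
Let $\mathcal V_j$ be the real linear differential of $g$ at $R_j$. Let $C_0-1$ be a bound for $\sum_j\mathcal V_j$ on $H^m$. We write $G=\sum_j\mathcal V_jz+G_1$. Each monomial of $G_1$ contains two factors $z$, or two distinct solitons. So the case $k=0$ holds for large $T$.

Let $k\ge1$ and assume the result for smaller indices. Set $M=\sup_{t\ge T}\|z_k\|_{H^m}/\bar\rho_k$.

\emph{Step 1. We claim that}
\begin{equation}\label{step1}
\Big\|\Sc z_k+\sum_j\mathcal V_jz_k\Big\|_{H^m}\le\varepsilon(1+M)\bar\rho_k.
\end{equation}
By the Leibniz rule, Claim \ref{claim:sol} and \eqref{w2},
\[
\|K^k(\mathcal V_jz)-\mathcal V_jz_k\|_{H^m}\le\sum_{l=1}^k\big(Ck(t+k)\big)^l\bar\rho_{k-l}\le\frac CA\bar\rho_k.
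\]
For large $A$, Claim \ref{claim:sol} also gives $|\partial^\alpha K^lR_j|\le C\rho_le^{-2\mu|\xi_j|}$. Each monomial of $G_1$ thus gains a factor $e^{-2\theta t}$. At most one of its factors carries $K^k$. Since $H^m$ is an algebra, \eqref{w1} yields
\[
\|K^kG_1\|_{H^m}\le C(1+M)e^{-2\theta t}e^{\theta t/2}\rho_k(0)\le C(1+M)e^{-\theta t/2}\bar\rho_k.
\]
The same estimates give $\|K^{k'}G\|_{H^m}\le C\bar\rho_{k'}$ for $k'<k$.

In the sum in \eqref{eqzk}, we use
\begin{equation}\label{coef}
\binom kl(l+1)!\,t^l\bar\rho_{k-l}\le(l+1)\Big(\frac{kt}{A(t+Bk)^2}\Big)^l\bar\rho_k.
\end{equation}
The terms $K^{k-l}G$ and the zero order part of $\mathcal B_l$ therefore contribute at most $CA^{-1}\bar\rho_k$.

For the first order part, let $\chi=\chi(y)$ be a cut-off equal to $1$ near the support of $\omega$. We integrate by parts in $\int\chi^2|\nabla\partial^\alpha f|^2$, $|\alpha|\le m$, use \eqref{elliptic}, and absorb the gradient term. This gives
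\[
\|\chi\nabla f\|_{H^m}^2\le C\|f\|_{H^m}\big(\|f\|_{H^m}+\|\Sc f\|_{H^m}+t^{-2}\|Kf\|_{H^m}\big).
\]
By the induction hypothesis and \eqref{w2}, for $1\le l\le k$,
\[
\|\chi\nabla z_{k-l}\|_{H^m}\le C(1+M)\sqrt A\,\frac{t+Bk}t\,\bar\rho_{k-l}.
\]
By \eqref{coef}, these terms contribute at most $CA^{-1/2}(1+M)\bar\rho_k$. This proves \eqref{step1}.

\emph{Step 2. The potential terms.} We use the dual form of the local smoothing estimate \cite{CS,Sjolin,Vega}: for any interval $I$ of length $1$,
\[
\Big\|\int_Ie^{-is\Delta}F(s)\,ds\Big\|_{H^m}\le C\big\|\langle x-v_js\rangle^dF\big\|_{L^2(I,H^{m-1/2})}.
\]
Let $f_j=\langle\xi_j\rangle^d\mathcal V_jz_k$. Then $\|f_j\|_{H^m}\le CM\bar\rho_k$. By \eqref{elliptic},
\[
z_k=it^2(\Delta-\Sc-iy\cdot\nabla-\phi)z_{k-1}.
\]
The coefficients of $\mathcal V_j$ decay exponentially in $\xi_j$, so $\|f_j\|_{H^{m-2}}\le Ct^2\bar\rho_{k-1}\le CA^{-1}\bar\rho_k$. By interpolation,
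\[
\|f_j\|_{H^{m-1/2}}\le CA^{-1/4}M^{3/4}\bar\rho_k.
\]
We now write Duhamel's formula for $z_k$ from $t=+\infty$, and sum over unit time intervals. Together with \eqref{step1}, this gives $M\le\varepsilon(1+M)$. Hence $M\le1$ for $A,T$ large, independently of $k$. The bound on $\Sc z_k$ then follows from \eqref{step1}.
\end{proof}

\subsection{From the vector field to spatial weights}

\begin{Prop}\label{prop:weight}
For $A,T,D$ large enough, for all $n,k\in\NN$ and $t\ge T$,
\[
\big\||x|^{2n}z_k\big\|_{L^2}\le D^n\bar\rho_{n+k},\qquad\big\||x|^{2n}\Sc z_k\big\|_{L^2}\le C_0D^n\bar\rho_{n+k}.
\]
\end{Prop}

\begin{proof}
We argue by induction on $n+k$ and, when this sum is fixed, on $n$. The case $n=0$ is Proposition \ref{prop:gevrey}. Let $n\ge1$. We write $\|\cdot\|$ for the $L^2$ norm, and set
\[
h(t)=\big\||x|^{2n}z_k\big\|,\qquad\bar h=D^n\bar\rho_{n+k},\qquad M=\sup_{t\ge T}h/\bar h.
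\]

We first estimate the right-hand side of \eqref{eqzk}. If a monomial of $G$ contains a soliton, we put the weight on that factor, using $|x|^{2n}e^{-\mu|\xi_j|/2}\le C^n(t+n)^{2n}$. The estimates of Step 1 above then bound its contribution to $|x|^{2n}K^kG$ by
\[
C^n(t+n)^{2n}\bar\rho_k\le(C/D)^n\bar h.
\]
The first order part of the $\mathcal B_l$ obeys the same bound, since it is supported in $|x|\le Ct$.

In the remaining monomial $g(z)$, we put the weight on one factor and bound the others in $L^\infty$. By \eqref{w1} and $\binom kl\le\binom{n+k}l$,
\[
\big\||x|^{2n}K^kg(z)\big\|\le C(1+M)e^{-\theta t/2}\bar h.
\]
The same bounds apply to $K^{k-l}G$. These terms and the zero order part of $\mathcal B_lz_{k-l}$ are summed as in \eqref{coef}, and contribute at most $CA^{-1}\bar h$. Altogether,
\begin{equation}\label{source}
\big\||x|^{2n}\Sc z_k\big\|\le\varepsilon(1+M)\bar h.
\end{equation}

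Let $J=t\nabla-\frac i2x$. A direct computation gives
\[
\frac12(h^2)'=\frac{2n}th^2+\frac{4n}t\im\int|x|^{4n-2}\,\overline{z_k}\,x\cdot Jz_k\,dx+\im\int|x|^{4n}\,\overline{z_k}\,\Sc z_k\,dx.
\]
Where $h>0$, it follows that
\begin{equation}\label{virial}
h'\ge\frac{2n}t\Big(h-2\big\||x|^{2n-1}Jz_k\big\|\Big)-\big\||x|^{2n}\Sc z_k\big\|.
\end{equation}
Integrating by parts,
\[
\big\||x|^{2n-1}Jz_k\big\|^2\le h\,\big\||x|^{2n-2}J^2z_k\big\|+4nt\,\big\||x|^{2n-2}z_k\big\|\,\big\||x|^{2n-1}Jz_k\big\|.
\]
By \eqref{elliptic}, $J^2=t^2\Sc-iK+t^2\omega(y)-\frac{id}2t$. We apply the induction hypothesis to the pairs $(n-1,k)$ and $(n-1,k+1)$, and use $(t^2+nt)\rho_{n+k-1}\le\rho_{n+k}$. We obtain
\[
2\big\||x|^{2n-1}Jz_k\big\|\le\tfrac12h+CD^{-1}\bar h.
\]
For large $D$, the first term in \eqref{virial} is therefore nonnegative whenever $h\ge\bar h/2$.

Suppose that $h(t)>\bar h(t)/2$. We integrate \eqref{virial} from $t$ up to the first time when $h=\bar h/2$, or up to $+\infty$ if there is none. Since $\bar h$ is decreasing and $h\to0$, \eqref{source} gives
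\[
h(t)\le\tfrac12\bar h(t)+\varepsilon(1+M)\bar h(t).
\]
Hence $M\le1$, and the second estimate follows from \eqref{source}.
\end{proof}

\subsection{Proof of Theorem \ref{th:nls}}

We fix $A,T,D$. Proposition \ref{prop:weight} with $k=0$ gives, for all $n$ and $r>0$,
\[
\|z(t)\|_{L^2(|x|\ge r)}\le e^{-\theta t}\Big(\frac{\sqrt{AD}\,(t+Bn)}r\Big)^{2n}.
\]
Let $C_1=2e\sqrt{AD}$. For $r\ge C_1t$, we choose $n=\lfloor r/(C_1B)\rfloor$, and the right-hand side is at most $e^{-\theta t-2n}$. For $r\le C_1t$, we use $\|z(t)\|_{L^2}\le e^{-\theta t}$. So there is $\kappa>0$ such that
\[
\|z(t)\|_{L^2(|x|\ge r)}\le Ce^{-2\kappa(t+r)}\qquad(t\ge T,\ r\ge0).
\]
Interpolating on unit balls with \eqref{HsNLS}, we get $|\partial^\alpha z|\le C_\alpha e^{-\kappa(t+|x|)}$ for all $\alpha$. The last statement of the theorem follows from the exponential decay of the $Q_{\omega_j}$ and their derivatives. \qed

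\appendix
\section{Proof of Lemma \ref{lem:scatt}}

By scaling we may take $c_n=1$. We now write $V=pQ^{p-1}$, and we recall that $p-1\ge3$.

Let $0<\re\lambda<1$ and $\gamma=\lambda-\lambda^3$, so that $\re\gamma>0$. Let $\nu$ be a root of $P=P_{1,\gamma}$ with $|\re\nu|<3$ and $|\re(\lambda-\nu)|<3$. We define
\[
B=-(\mathcal L_1-\gamma)^{-1}(Ve^{-\nu y})',\qquad\Phi=e^{-\nu y}+B,\qquad\beta(\lambda,\nu)=\int e^{\lambda y}V\Phi\,dy.
\]
These depend holomorphically on the parameters. We have $B=-G_\gamma*(V\Phi)$. By \eqref{green}, with $\lambda=\lambda_*/\sqrt{c_n}$ and $\nu=\nu_n/\sqrt{c_n}$,
\[
b_j=\frac{\lambda\,\beta(\lambda,\nu)}{3\lambda^2-1},\qquad b_n=1+\frac{\lambda\,\beta(\lambda,\lambda)}{3\lambda^2-1}\quad(n>j).
\]
In each case, $\lambda$ is an injective function of one of the speeds when the others are fixed. By Fubini's theorem, it suffices to show that these functions of $\lambda$ have isolated zeros.

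\subsection{Transmission}

The second expression is meromorphic in the strip $0<\re\lambda<1$. As $\im\lambda\to\infty$ with $\re\lambda$ fixed, we have $\|G_\gamma\|_{L^1}\to0$. So $\beta(\lambda,\lambda)$ stays bounded, and the expression tends to $1$. Its zeros are therefore isolated.

\subsection{Reflection}

Let $\nu_\pm(\lambda)=-\frac12\lambda\pm\sqrt{1-\frac34\lambda^2}$. In case (a), $\lambda\in(0,1/\sqrt3)$ and $\nu=\nu_+(\lambda)$. In case (b), $\lambda=r+i\sqrt{3r^2-1}$ with $1/\sqrt3<r<1$, and $\nu=\nu_-(\lambda)=-2r$.

The function $\beta(\lambda,\nu_+(\lambda))$ is holomorphic near the segment $(0,1/\sqrt3]$. The function $\beta(\lambda,\nu_-(\lambda))$ is holomorphic near the connected union of this segment and the arc of case (b). It is thus enough to show that neither vanishes for small $\lambda>0$.

Let $H=-\partial_y^2+1-V$, so that $\mathcal L_1=-\partial_yH$. Let $\psi=e^{\lambda y}+\varphi$, $\varphi\in H^3$, be the solution of the transposed equation $H\psi'=\gamma\psi$. Then $(H\partial_y-\gamma)\varphi=\lambda Ve^{\lambda y}$. Pairing this equation with $B$ gives
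\begin{equation}\label{recip}
\lambda\,\beta(\lambda,\nu)=\int e^{-\nu y}V\psi'\,dy.
\end{equation}
Let $\Lambda Q=\frac1{p-1}Q+\frac12yQ'$. We have $HQ'=0$ and $H\Lambda Q=-Q$. Pairing $H\psi'=\gamma\psi$ with $Q'$, and then with $\Lambda Q$, we find
\begin{equation}\label{orth}
\int\psi\,Q'\,dy=0,\qquad\int\psi\,\Lambda Q\,dy=0.
\end{equation}

Next, $(-\partial_y^3+\partial_y-\gamma)\varphi=V\psi'$. As $\lambda\to0$, the roots of $P$ tend to $0$ and $\pm1$. So the Green function of this operator stays bounded in $W^{2,\infty}$, and
\[
\|\varphi\|_{W^{2,\infty}}\le Cn_\lambda,\qquad n_\lambda:=\|V\psi'\|_{L^1}.
\]
Take any sequence $\lambda\to0^+$. Along a subsequence, $\psi/(1+n_\lambda)$ converges in $\mathcal C^1_{\rm loc}$ to a function $\psi_0$. Together with their derivatives, these functions are dominated by $C(1+e^{y/2})$. The limit satisfies $H\psi_0'=0$ with $\psi_0'$ bounded. Hence $\psi_0=\alpha_0+\alpha Q$ for some constants $\alpha_0,\alpha$.

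If $\alpha=0$, then $n_\lambda/(1+n_\lambda)\to\|V\psi_0'\|_{L^1}=0$. So $n_\lambda\to0$ and $\psi_0=1$. This contradicts \eqref{orth}, because
\[
\int\Lambda Q\,dy=\Big(\frac1{p-1}-\frac12\Big)\int Q\,dy\ne0.
\]
Thus $\alpha\ne0$. Since $\nu_\pm(\lambda)\to\pm1$, \eqref{recip} and dominated convergence give
\[
\frac{\lambda\,\beta(\lambda,\nu_\pm(\lambda))}{1+n_\lambda}\longrightarrow\alpha\int e^{\mp y}(Q^p)'\,dy=\pm\alpha\int e^{\mp y}Q^p\,dy\ne0.
\]
The sequence was arbitrary, so $\beta(\lambda,\nu_\pm(\lambda))\neq0$ for all small $\lambda>0$. \qed

\begin{thebibliography}{99}

\bibitem{BHK} A. de Bouard, N. Hayashi and K. Kato, Gevrey regularizing effect for the (generalized) Korteweg-de Vries equation and nonlinear Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 12 (1995), 673--725.

\bibitem{CN} M. Cappiello and F. Nicola, Holomorphic extension of solutions of semilinear elliptic equations, \emph{Nonlinear Anal.} 74 (2011), 2663--2681.

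\bibitem{Combet1} V. Combet, Construction and characterization of solutions converging to solitons for supercritical gKdV equations, \emph{Differential Integral Equations} 23 (2010), 513--568.

\bibitem{Combet2} V. Combet, Multi-soliton solutions for the supercritical gKdV equations, \emph{Comm. Partial Differential Equations} 36 (2011), 380--419; arXiv:1002.2354.

\bibitem{CS} P. Constantin and J.-C. Saut, Local smoothing properties of dispersive equations, \emph{J. Amer. Math. Soc.} 1 (1988), 413--439.

\bibitem{CF0} R. C\^ote and X. Friederich, On smoothness and uniqueness of multi-solitons of the non-linear Schr\"odinger equations, \emph{Comm. Partial Differential Equations} 46 (2021), 2325--2385.

\bibitem{CF} R. C\^ote and X. Friederich, Spatial decay of multi-solitons of the generalized Korteweg-de Vries and nonlinear Schr\"odinger equations, arXiv:2203.16919 (2022).

\bibitem{CMM} R. C\^ote, Y. Martel and F. Merle, Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations, \emph{Rev. Mat. Iberoam.} 27 (2011), 273--302.

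\bibitem{DM} T. Duyckaerts and F. Merle, Dynamic of threshold solutions for energy-critical NLS, \emph{Geom. Funct. Anal.} 18 (2009), 1787--1840.

\bibitem{Kato} T. Kato, On the Cauchy problem for the (generalized) Korteweg-de Vries equation, \emph{Adv. Math. Suppl. Stud.} 8 (1983), 93--128.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, Well-posedness and scattering results for the generalized Korteweg-de Vries equation via the contraction principle, \emph{Comm. Pure Appl. Math.} 46 (1993), 527--620.

\bibitem{Martel} Y. Martel, Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg-de Vries equations, \emph{Amer. J. Math.} 127 (2005), 1103--1140.

\bibitem{MM06} Y. Martel and F. Merle, Multi solitary waves for nonlinear Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 23 (2006), 849--864.

\bibitem{MM15} Y. Martel and F. Merle, On the nonexistence of pure multi-solitons for the quartic gKdV equation, \emph{Int. Math. Res. Not.} (2015), 688--739; arXiv:1409.7876.

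\bibitem{Merle} F. Merle, Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity, \emph{Comm. Math. Phys.} 129 (1990), 223--240.

\bibitem{PW92} R. L. Pego and M. I. Weinstein, Eigenvalues, and instabilities of solitary waves, \emph{Philos. Trans. Roy. Soc. London Ser. A} 340 (1992), 47--94.

\bibitem{PW94} R. L. Pego and M. I. Weinstein, Asymptotic stability of solitary waves, \emph{Comm. Math. Phys.} 164 (1994), 305--349.

\bibitem{Sjolin} P. Sj\"olin, Regularity of solutions to the Schr\"odinger equation, \emph{Duke Math. J.} 55 (1987), 699--715.

\bibitem{Vega} L. Vega, Schr\"odinger equations: pointwise convergence to the initial data, \emph{Proc. Amer. Math. Soc.} 102 (1988), 874--878.

\end{thebibliography}

\end{document}
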